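# Vortex binding and non-activated relaxation in the easy-plane kagomé antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical kagomé antiferromagnet with easy-plane anisotropy, the disorder-free model proposed for the topological spin glass (H₃O)Fe₃(SO₄)₂(OH)₆. We prove that it has a phase transition at nonzero temperature, however weak the anisotropy. At low temperature the 1/3 vortices are bound and the spin stiffness is $\sqrt3J/4-O(T)$. Under heat-bath dynamics, the local spin current relaxes no faster than $1/t$. A twist of wavelength $\ell$ relaxes in a time of order $\ell^2$, with bounds independent of temperature. The proof needs no information on which of the exponentially many ground states are favoured. It rests on a general bound for currents in states that are reflection positive in three directions.

## I. Introduction

Whether frustration alone can freeze a magnet is a long-standing question, and hydronium jarosite is one of its main test cases. Wills, Dupuis, Vincent, Hammann and Calemczuk [1] found in this kagomé antiferromagnet a critical slowing down near 18 K. Below it they observed aging that is unusually insensitive to temperature. Following Ritchey, Chandra and Coleman [2], they attributed the transition to the binding of topological defects, made possible by an $xy$ anisotropy.

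This interpretation requires a distinct low-temperature phase in the clean model. Huse and Rutenberg [3] argued that the order resides in $e^{3i\theta}$ and is destroyed by vortices of charge 1/3. Korshunov [4] developed this picture, using the ground-state stiffness $\sqrt3J/4$. Monte Carlo [5] and tensor-network [6] calculations place the transition of the planar model at $0.070$–$0.076J$. Slow loop dynamics has also been studied numerically [7,8].

To our knowledge, the phase has not been proved to exist. The standard proofs of a Kosterlitz–Thouless phase [9,10] use ferromagnetic duality or correlation inequalities. Neither is available here, where the vortices move in a background of three-colourings that is itself critical at $T=0$ [3].

In this paper we give a proof, and then derive bounds on the relaxation. These establish the phase assumed in Ref. [1] and exhibit slow modes with no thermal slowing down. They do not amount to a calculation of the measured aging curves (see Sec. IV).

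We set $J=k_B=1$ and $\beta=1/T$. The kagomé sites $e$ are the midpoints of the edges of a triangular lattice of unit spacing. The faces $x,y$ of that lattice, identified with their centres, are the kagomé triangles. Its vertices $v$ are the hexagons. Each site carries a unit spin of azimuth $\theta_e$ and height $z_e$, and

$$H=\sum_{\langle ee'\rangle}\big(\mathbf S_e^\perp\cdot\mathbf S_{e'}^\perp+\Delta z_ez_{e'}\big)+D\sum_e z_e^2 .$$

We assume $0\le\Delta\le1$, $D\ge0$ and $\delta=1-\Delta+D>0$. Up to a constant, $H=\sum_xh_x$ with

$$h_x=\tfrac12\Big|\sum_{e\in x}\mathbf S^\perp_e\Big|^2+\tfrac\Delta2\Big(\sum_{e\in x}z_e\Big)^2+\tfrac\delta2\sum_{e\in x}z_e^2 .$$

Planar rotators are covered by omitting the $z_e$. The positive constants $c,C$ may depend on $\Delta$ and $D$, but never on $T$.

We call the lines of the triangular lattice *mirrors*. They form three families, with normals $\mathbf a_1,\mathbf a_2,\mathbf a_3$ of length $\sqrt3$ at 120° to each other. Take free boundary conditions on the hexagons with corners $\pm2m\mathbf a_i$, pass to any subsequential limit $m\to\infty$, and average over the three lattice translations modulo the $\mathbf a_i$. The resulting Gibbs state is denoted $\langle\cdot\rangle$.

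## II. Nature of the low-temperature phase

### A. Bound vortices and finite stiffness

Let $\psi_x=\arg\sum_{e\in x}e^{3i\theta_e}$. This angle is the same on all triangles in any ground state. For the site $e$ shared by $x$ and $y$, taken in that order, define

$$j_e=\psi_y-\psi_x\in(-\pi,\pi)\pmod{2\pi},\qquad I_e=\partial_{\theta_e}(h_x-h_y).$$

These are defined almost surely, and both change sign with the order. $I$ is the spin current. The circulation of $j$ around a hexagon is $2\pi q_v$ with $q_v$ an integer, and $q_v=\pm1$ is a vortex of charge $\pm1/3$.

We write $\nabla f_e=f_y-f_x$ and $I(\alpha)=\sum_e\alpha_eI_e$. We also write $|\alpha|^2=\sum_e\alpha_e^2$ and $|X|_2=\langle X^2\rangle^{1/2}$.

The stiffness is defined by the response to a transverse twist. Take a smooth, compactly supported $g$ with $\int|\nabla g|^2=1$, and put $\mathbf A=\hat{\mathbf z}\times\nabla g$. In each $h_x$ replace $\theta_e$ by $\theta_e+u\ell^{-1}\mathbf A(e/\ell)\cdot(e-x)$. The second derivative of the free energy at $u=0$ is

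$$\Upsilon_\ell=\langle H''\rangle-\beta\,\mathrm{Var}(H').$$

**Theorem 1.** *There is $T_0>0$ such that the following hold for $0<T\le T_0$.*

*(a) Almost surely the vortices can be grouped into finite neutral clusters. For $r\ge1$, the probability that a given hexagon belongs to a cluster of diameter greater than $r$ is at most $e^{-c/T}r^{-c\ln(1/T)}$.*

*(b) There is a real field $\Phi_x$, whose differences are invariant under global spin rotations, such that*
$$\langle(\Phi_y-\Phi_x)^2\rangle\le CT\ln(2+|x-y|).$$
*For any $x,y$, one has $\Phi_y-\Phi_x\equiv\psi_y-\psi_x\pmod{2\pi}$ with probability at least $1-e^{-c/T}$.*

*(c) For every $g$,*
$$\tfrac{\sqrt3}4-CT\le\liminf_{\ell\to\infty}\Upsilon_\ell\le\limsup_{\ell\to\infty}\Upsilon_\ell\le\tfrac{\sqrt3}4 .$$

*(d) $\sum_{e'}|\langle I_eI_{e'}\rangle|=\infty$.*

*At high temperature, correlations decay exponentially and $\Upsilon_\ell\to0$. There is therefore a phase transition at a nonzero temperature.*

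The idea is as follows. An isolated vortex forces a current of order $1/R$ at distance $R$. We show that, in a norm which is submultiplicative over separated regions, the available current is only $C\sqrt T/R$. Each new length scale over which a vortex remains isolated thus costs a factor $C\sqrt T$.

Reflection positivity and iterated Schwarz inequalities are classical tools [11]. They were applied to vortices in other XY models in Ref. [12], and to the structure factors of mirror-odd observables in Ref. [13]. Lemma 4 below is a lattice counterpart of the unitarity bound on vector fields in conformal field theory. The removal of neutral clusters scale by scale follows Refs. [9,14].

### B. Reflection positivity in three directions

A *local* function is a bounded function of finitely many spins. Half-planes and strips are closed and bounded by mirrors.

**Lemma 1.** *The state has all the lattice symmetries. If $F$ is local and supported on one side of a mirror with reflection $\sigma$, then $\langle F\,\sigma F\rangle\ge0$.*

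*Proof.* No bond crosses a mirror. For the three mirrors through the origin, the two halves of the finite hexagon are therefore independent mirror images, given the spins on the mirror. Positivity for these mirrors and the point symmetries pass to the limit, because local marginals have uniformly bounded densities. Every other mirror is a translate of one of these by a combination of the $\mathbf a_i$. It thus suffices to prove that the limit is invariant under $\mathbf a_1$.

The hexagon consists of a straight part of length $2m|\mathbf a_1|$ and two caps. Its partition function is $\|\mathcal T^m\chi\|^2$, where $\chi$ is the weight of a cap and $\mathcal T$ is the transfer operator for the step $\mathbf a_1$. This step is bisected by a mirror, so $\mathcal T\ge0$. Normalize $\|\mathcal T\|=1$.

Both $\chi$ and the Perron eigenfunction vary by at most a factor $e^{C\beta m}$. Hence $\|\mathcal T^m\chi\|\ge e^{-bm}\|\chi\|$, with $b$ independent of $m$. Log-convexity then gives $\|\mathcal T^{m-s}\chi\|\le e^{b|s|}\|\mathcal T^m\chi\|$ for $s\le m$.

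A local $O$ is represented by an operator $\hat O$ whose kernel is bounded by $\sup|O|$ times that of $\mathcal T^{2k}$, for some fixed $k$. The expectation of its translate by $\zeta\mathbf a_1$ is the bilinear expression

$$u_m(\zeta)=\big(\mathcal T^{m-k+\zeta}\chi,\ \hat O\,\mathcal T^{m-k-\zeta}\chi\big)\big/\|\mathcal T^m\chi\|^2 .$$

This is analytic for $|\mathrm{Re}\,\zeta|<m-k$ and bounded by $\sup|O|\,e^{2b(k+|\mathrm{Re}\,\zeta|)}$. A subsequence converges to an entire function $u$ with the same bound, which is also bounded on the integers.

We use the following case of Cartwright's theorem [15]. A function of exponential type in $\mathrm{Re}\,\zeta\ge0$, bounded on the imaginary axis and on the positive integers, is bounded on the positive real axis. Thus $u$ is bounded on both axes. By Phragmén–Lindelöf it is bounded in each quadrant, so it is constant. ∎

For $F$ supported in a half-plane, put $\|F\|^2=\langle F\,\sigma F\rangle$, with $\sigma$ the reflection in its boundary. For a local $O$ supported in a strip $\mathcal S$, let $\|O\|_{\mathcal S}$ be the least constant such that

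$$|\langle FOG\rangle|\le\|O\|_{\mathcal S}\|F\|\,\|G\|$$

for all local $F,G$ in the two outer half-planes. Equivalently, $\|OG\|\le\|O\|_{\mathcal S}\|G\|$.

For a disc $B=B(p,R)$ with $R\ge1$, let $\|O\|_{i,B}$ be the norm for the narrowest strip of family $i$ containing $B$. Put $\|O\|_B=\max_i\|O\|_{i,B}$.

**Lemma 2.**

*(i) One has $|\langle O\rangle|\le\|O\|_{\mathcal S}\le\sup|O|$. The norm does not increase when the strip is enlarged, and it is submultiplicative over parallel strips with disjoint interiors.*

*(ii) If $|O|\le O'$, then $\|O\|_{\mathcal S}\le\|O'\|_{\mathcal S}$. Also $\|O\|_{\mathcal S}^2\le\|O^2\|_{\mathcal S}$.*

*(iii) Let $\mathcal S$ be of family $i$, and let $O'$ be the translate of $O$ by $w\mathbf a_i$, with $w\ge0$. If $\mathcal S'$ contains $\mathcal S$ and its translate, with margins of $k$ steps $\mathbf a_i$ on both sides, then $\|O-O'\|_{\mathcal S'}\le(2w/k)\|O\|_{\mathcal S}$.*

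*(iv) If $\mathcal S$ is symmetric about a mirror $\sigma$ and $X$ is supported in one half of it, then $\|(X-\sigma X)^2\|_{\mathcal S}\le2\|X^2\|_{\mathcal S}$.*

*(v) If $O$ is supported in $B=B(p,R)$ and $\{i,i',i''\}=\{1,2,3\}$, then $\|O\|^2_{i,B(p,4R)}\le\|O\|_{i',B}\|O\|_{i'',B}$. Consequently $\|O\|^2_{B(p,4R)}\le\|O\|_{i,B}\|O\|_B$ for every $i$.*

*(vi) If $O,O'$ are supported in $B(p,R),B(p',R)$ and $d=|p-p'|\ge8R$, then*
$$\|OO'\|_{B(p,8d)}\le\|O\|_{B(p,R)}\|O'\|_{B(p',R)} .$$

*Proof.* Reflect the strip repeatedly away from $G$, obtaining copies $O_1=O,O_2,\dots$ Put $N_m=\|O_m\cdots O_1G\|$. The Schwarz inequality gives $N_m^2\le N_0N_{2m}$. Iterating,

$$\|O\|_{\mathcal S}\le\sup_G\limsup_{m\to\infty}\big|\langle G'O_{2m}\cdots O_1G\rangle\big|^{1/2m},\tag{1}$$

where $G'$ is the image of $G$ at the far end of the chain.

(i) Equation (1) gives $\|O\|_{\mathcal S}\le\sup|O|$. The rest follows from the definition and $\|1\|_{\mathcal S}=1$.

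(ii) In (1), bound $G,G'$ by their suprema and $O$ by $O'$, then use (i). The second claim follows from $|O|\le(\lambda+O^2/\lambda)/2$ by optimizing $\lambda$.

(iii) Translation by one step into a half-plane defines a self-adjoint contraction $\mathcal T$ on the Hilbert space of that half-plane. It is positive, by Lemma 1 for the intermediate mirror. The difference is represented by $\mathcal T^k\hat O\mathcal T^{k+w}-\mathcal T^{k+w}\hat O\mathcal T^k$, with $\|\hat O\|=\|O\|_{\mathcal S}$. Finally, $\lambda^k(1-\lambda^w)\le w/k$ on $[0,1]$.

(iv) Put $W=(X-\sigma X)^2$, and take $G$ on the side of $X$. The form $\langle\sigma G\,W\,G\rangle$ defines a self-adjoint operator $\hat W$ of norm $\|W\|_{\mathcal S}$. Since $W\ge0$ pointwise, $|(G,\hat W^mG)|\le\sup|G|^2\,(1,\hat W^m1)$.

The spectral measure of the vector $1$ therefore reaches the spectral radius. Its odd moments are nonnegative, so the norm equals the top of the spectrum. The claim now follows from

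$$\langle\sigma G\,W\,G\rangle=\langle\sigma G\,(X^2+\sigma X^2)\,G\rangle-2\langle XG\,\sigma(XG)\rangle\le2\|X^2\|_{\mathcal S}\|G\|^2 .$$

(v) Apply (1) to the strip of family $i$ around $B(p,4R)$. The centres of consecutive copies are at least $8R$ apart along $\mathbf a_i$, hence at least $4R$ apart along $\mathbf a_{i'}$. The copies thus lie in disjoint strips of family $i'$. Their norms there are alternately $\|O\|_{i',B}$ and $\|O\|_{i'',B}$, because the reflections exchange these two families.

Use (i), bounding $G$, $G'$ and a fixed number of end copies by their suprema. The end factors disappear on taking the root.

(vi) For two of the three families, the normal separation of $p$ and $p'$ is at least $d/2\ge4R$. For these, (i) gives the product bound on $B(p,2d)$. The third follows from (v). ∎

**Lemma 3.** *For $T\le1$ and any strip containing the triangle $x$, $\|e^{\beta h_x/2}\|_{\mathcal S}\le C$.*

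*Proof.* Let $\nu_w^w$ be the norm of $\prod e^{\beta h_x/2}$ over $w$ consecutive triangles of a strip of minimal width. Clearly $\nu_w\ge1$.

The chain in (1) fills a band $\mathcal B$ of $2mw$ triangles. A minimal strip of another family crosses the band in $2w$ consecutive triangles. Apart from $O(w^2)$ triangles at its ends, $\mathcal B$ therefore consists of at most $m$ such oblique rows. Lemma 2(i) gives $\nu_w\le\nu_{2w}$.

Let $Z(\beta)$ be the free partition function of the $N$ spins of $\mathcal B$, with $w\ge2$. The Gibbs property gives

$$\Big\langle\prod_{x\in\mathcal B}e^{\beta h_x/2}\Big\rangle\le e^{C\beta(m+w)}Z(\beta/2)/Z(\beta).$$

Keeping each spin within $\sqrt T$ of a fixed ground state shows that $Z(\beta)\ge(cT)^N$.

The zeros of $h_x$ form two nondegenerate circles. Hence $h_x\ge c\sum z_e^2+c\sum[1-\cos3(\theta_e-\theta_{e'})]$, with sums over the sites and bonds of $x$. Integrating the angles along a spanning tree gives $Z(\beta/2)\le(CT)^{N-1/2}$. (For rotators the exponents are $N/2$ and $(N-1)/2$.)

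Therefore $\nu_1\le\nu_w\le Ce^{C\beta/w}$ for $w=2,4,8,\dots$ Let $w\to\infty$. ∎

### C. Decay of currents

A *current of range $s\ge1$ and size $\varepsilon$* is a family of local functions $P_e$ with three properties:

- $P_e$ changes sign with the order of the two triangles at $e$.
- The family is covariant under the lattice symmetries.
- $P_e$ is supported in $B(e,s)$, and $\|P_e^2\|_{B(e,s)}\le\varepsilon^2$.

In particular, $P_e$ is odd under the mirror through $e$.

**Lemma 4.** *For every such current, every $R\ge s$ and every finitely supported $\alpha$,*

$$\|P_e\|_{B(e,R)}\le C\varepsilon s/R,\qquad |P(\alpha)|_2\le C\varepsilon s\,|\alpha| .\tag{2}$$

*Proof.* Put $n(R)=\|P_e\|_{B(e,R)}$, which is nonincreasing and at most $\varepsilon$. Put

$$V(w)^2=\varepsilon^2+2\sum_{1\le d<w}n(sd)^2 .$$

Let $K=\lceil3s\rceil$, and let $P_{m,m'}$ be the translate of $P_e$ by $mK\mathbf a_1+m'K(\mathbf a_2-\mathbf a_3)$. Here $\mathbf a_1$ is normal to the mirror through $e$, so that each row of fixed $m$ lies along a mirror.

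*Block sums.* Let $w$ be a power of two. For the sum $Y$ of $w$ consecutive terms in a row, expand $Y^2$ and use Lemma 2(vi). This gives $\|Y^2\|\le wV(w)^2$, in a strip with margins at least $24Kw$.

If $X$ is the sum of $k$ consecutive such rows, the sum of $2k$ rows is $X-\sigma X$, where $\sigma$ is the mirror midway between rows $k$ and $k+1$. Repeated use of Lemma 2(iv), followed by (ii), shows that the average $\bar P$ over $0\le m,m'<w$ satisfies

$$\|\bar P\|_{\mathcal S}\le V(w)/w .\tag{3}$$

Here $\mathcal S$ is any strip of family 1 containing the block with those margins.

*From the block to one site.* Let $\eta=560^{-2}$ and suppose $Kw\le\eta R$. Each $P_{m,m'}$ in the block is reached from $P_e$ by three translations, each of at most $\eta R$ steps $\pm\mathbf a_i$.

On $B(e,10R)$, the change due to one translation has norm at most $2n(R)$. By Lemma 2(iii), its norm for family $i$ is at most $2\eta n(R)$. Lemma 2(v) then gives

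$$\|P_e-\bar P\|_{B(e,40R)}\le6\sqrt\eta\,n(R).$$

Likewise, (3) and Lemma 2(v) give $\|\bar P\|_{B(e,40R)}\le[n(R)V(w)/w]^{1/2}$. Hence

$$n(40R)\le7\sqrt\eta\,n(R)+\frac{V(w)}{\sqrt\eta\,w}.$$

Take $R=sd$ with $d$ an integer, and take the largest admissible $w$. For $d\ge4/\eta$ we have $\eta d/8\le w\le d$, so

$$40d\;n(40sd)\le\tfrac12\,d\,n(sd)+CV(d).$$

For smaller $d$ this holds because $n\le\varepsilon\le V$. Iterating along powers of 40 and using monotonicity gives $n(sd)\le CV(d)/d$ for all $d$.

It follows that $V(d+1)^2\le(1+C/d^2)V(d)^2$. Thus $V(\infty)\le C\varepsilon$, which proves the first bound.

*Structure factor.* Let $Y_m=\sum_{m'}b_{m'}P_{m,m'}$ with complex $b$, and let $\gamma(m)=\langle\overline{Y_0}Y_m\rangle$. Lemma 2(vi) gives $\gamma(0)\le V(\infty)^2|b|^2$. Lemma 1 gives $\gamma(m)\le0$ for $m\ne0$.

Since $\gamma$ is positive definite, $\sum_m(1-|m|/k)_+\gamma(m)\ge0$ for all $k$. Hence $\sum_m|\gamma(m)|\le2\gamma(0)$, and

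$$\Big\langle\Big|\sum b'_mb_{m'}P_{m,m'}\Big|^2\Big\rangle\le C\varepsilon^2|b'|^2|b|^2 .$$

Taking truncated plane waves for $b$ and $b'$ shows that all Fejér means of the spectral measure of $(P_{m,m'})$ are at most $C\varepsilon^2$. That measure therefore has density at most $C\varepsilon^2$. The kagomé lattice is a union of $O(s^2)$ such sublattices, and the Schwarz inequality gives the second bound. ∎

### D. Binding of the vortices

Near a ground state of $x$, let $\phi_e$ be the angular deviations and $\bar\phi$ their mean. For either chirality,

$$\partial_{\theta_e}h_x=\tfrac32(\phi_e-\bar\phi)+O(h_x),\qquad 3\theta_e-\psi_x\equiv3(\phi_e-\bar\phi)+O(h_x).$$

Since $j$ and $I$ are bounded, it follows that everywhere

$$j_e^2\le C(h_x+h_y),\qquad|I_e-\tfrac12j_e|\le C(h_x+h_y).$$

By Lemma 3, $j$ and $I-j/2$ are currents of range 1, with sizes $C\sqrt T$ and $CT$ respectively.

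Put $r_k=2\cdot1000^k$ and $\mathcal A_0=\{v:q_v\ne0\}$. To obtain $\mathcal A_{k+1}$, remove from $\mathcal A_k$ every neutral subset $\mathcal C$ that has diameter at most $16r_k$ and lies more than $90r_k$ from the rest of $\mathcal A_k$. These *clusters* are disjoint.

By induction, the event $v\in\mathcal A_k$ depends only on the spins in $B(v,r_k)$. Define

$$p_k=\|\mathbf 1_{v\in\mathcal A_k}\|_{B(v,r_k)} .$$

A vortex requires $|j_e|\ge\pi/3$ on some site of its hexagon. Lemma 3 therefore gives $p_0\le e^{-c/T}$ for small $T$.

To each cluster removed at step $k$, assign the field of least square norm that is supported within $20r_k$ of $\mathcal C$ and has circulations $2\pi q\mathbf 1_{\mathcal C}$. Joining opposite charges by shortest paths shows that this field exists and is bounded by $Cr_k^3$. It is unique, and hence covariant.

The sum $P^{(k)}$ of these fields, which have disjoint supports, is a current of range $r_{k+1}$. It vanishes unless $\mathcal A_k$ meets $B(e,20r_k)$, so its size is at most $Cr_k^4p_k^{1/2}$.

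The current $j^{(k)}=j-\sum_{m<k}P^{(m)}$ has circulations $2\pi q\mathbf 1_{\mathcal A_k}$. Lemma 4, applied to each term, gives

$$\|j^{(k)}_e\|_{B(e,9r_k)}\le C\varepsilon_k/r_k,\qquad\varepsilon_k=\sqrt T+\sum_{m<k}r_m^5p_m^{1/2}.\tag{4}$$

**Lemma 5.** *For small $T$, $p_k\le e^{-c/T}T^{k/3}$ for all $k$.*

*Proof.* Let $E$ be the event that some $v'\in\mathcal A_k$ satisfies $8r_k<|v-v'|\le100r_k$. Summing over $v'$ and using Lemma 2(vi),

$$\|\mathbf 1_{v\in\mathcal A_k}\mathbf 1_E\|_{B(v,r_{k+1})}\le Cr_k^2p_k^2 .\tag{5}$$

Let $Q$ and $Q'$ be the total charges of $\mathcal A_k$ in $B(v,8r_k)$ and $B(v,100r_k)$. Put $O=\mathbf 1_{v\in\mathcal A_k}\,\mathrm{sgn}\,Q$. This is supported in $B(v,9r_k)$, and its norm there is at most $p_k$.

Outside $E$ we have $Q'=Q$. If moreover $v\in\mathcal A_{k+1}$, then $Q\ne0$, since otherwise $v$ would have been removed. As $|Q'|\le Cr_k^2$, we obtain the pointwise inequality

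$$\mathbf 1_{v\in\mathcal A_{k+1}}\le OQ'+Cr_k^2\,\mathbf 1_{v\in\mathcal A_k}\mathbf 1_E .$$

By Stokes' formula, $2\pi Q'$ is a signed sum of at most $Cr_k$ terms $j_e^{(k)}$, each with $99r_k\le|e-v|\le101r_k$. Lemma 2(vi) and (4) therefore give $\|OQ'\|_{B(v,r_{k+1})}\le C\varepsilon_kp_k$. Together with (5),

$$p_{k+1}\le C\big(\varepsilon_k+r_k^4p_k\big)p_k .$$

Suppose the claim holds up to $k$. For $T$ below a threshold independent of $k$, we then have $\varepsilon_k\le2\sqrt T$ and $r_k^4p_k\le\sqrt T$. Thus $p_{k+1}\le3C\sqrt T\,p_k\le T^{1/3}p_k$. ∎

*Proof of Theorem 1.* Since $p_k$ bounds the probability that $v\in\mathcal A_k$, part (a) follows from Lemma 5.

By Borel–Cantelli, $\tilde j=j-\sum_kP^{(k)}$ exists almost surely and has no circulation. So $\tilde j=\nabla\Phi$ for a real field $\Phi$. Applying the second bound in (2) term by term,

$$|\tilde j(\alpha)|_2\le C\sqrt T\,|\alpha|,\qquad|I(\alpha)-\tfrac12\tilde j(\alpha)|_2\le CT\,|\alpha| .\tag{6}$$

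For (b), choose for $\alpha$ a unit flow from $x$ to $y$ with $|\alpha|^2\le C\ln(2+|x-y|)$. This gives the variance bound.

Except with probability $C\sum_k r_k^2p_k$, neither $x$ nor $y$ is within $40r_k$ of $\mathcal A_k$ for any $k$. In that case, for each cluster some path from $x$ to $y$ avoids the support of its field. The sum of that field along any path from $x$ to $y$ therefore lies in $2\pi\mathbb Z$. This proves the congruence.

For (c), direct differentiation and lattice symmetry give $\langle H''\rangle=\kappa+O(1/\ell)$, where

$$\kappa=-\frac1{2\sqrt3}\sum_{\langle ee'\rangle\subset x}\langle\mathbf S_e^\perp\cdot\mathbf S^\perp_{e'}\rangle .$$

The sum over the three bonds exceeds $-3/2$ by an amount between $0$ and $C\langle h_x\rangle$. By Lemma 3, $\sqrt3/4-CT\le\kappa\le\sqrt3/4$.

Next, $U_\perp:=H'=I(\alpha)$ with $\alpha_e=\mathbf A(e/\ell)\cdot(y-x)/2\ell$. Up to $O(\ell^{-3})$, $\alpha_e$ is a fixed multiple of the difference of $g(\cdot/\ell)$ between the two hexagons at $e$. Summation by parts turns $\tilde j$ of this main term into a sum of circulations, which vanishes. Thus (6) gives $|U_\perp|_2\le CT+o(1)$, proving (c).

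For (d), put $f_x=g(x/\ell)$ and $f_e=(f_x+f_y)/2$. Rotation invariance of each $h_x$ gives

$$U:=\sum_ef_e\,\partial_{\theta_e}H=\tfrac12I(\nabla f).$$

Integration by parts gives, at every temperature,

$$\langle U^2\rangle=T\Big\langle\Big(\sum_ef_e\partial_{\theta_e}\Big)^2H\Big\rangle=T\big(\kappa+O(1/\ell)\big).\tag{7}$$

Suppose the correlations of $I$ are summable. Then $\langle U^2\rangle$ and $\langle U_\perp^2\rangle$ tend to the integrals of one quadratic form, evaluated on $\nabla g$ and on $\hat{\mathbf z}\times\nabla g$. Threefold symmetry makes this form isotropic, so

$$\langle U^2\rangle-\langle U_\perp^2\rangle\to0 .\tag{8}$$

Since $\langle I_e\rangle=0$ by symmetry, this means $\Upsilon_\ell\to0$. At low temperature that contradicts (c), which proves (d).

At high temperature, Dobrushin's criterion gives a unique state with exponentially decaying correlations [16]. There (8) does hold. ∎

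## III. Slow relaxation

### A. Absence of thermal slowing down

Let each spin be resampled at rate one from its conditional Boltzmann distribution. This heat-bath dynamics has a self-adjoint generator $L$, with Dirichlet form

$$\mathcal E(G)=\sum_e\langle(G-E_eG)^2\rangle=\tfrac12\sum_e\big\langle[G(S^e)-G(S)]^2\big\rangle .$$

Here $S^e$ is the configuration after resampling $e$, and $E_e$ is the average over that resampling.

The observable $U$ is the torque conjugate to a twist of wavelength $\ell$. By the fluctuation–dissipation relation, its normalized remanence after a weak conjugate field is switched off is

$$M_\ell(t)=\langle U(0)U(t)\rangle/\langle U^2\rangle .$$

We now fix $g$ and let the constants depend on it.

**Theorem 2.** *For all sufficiently small $T$, all $\ell\ge\ell_0$ and all $t>0$,*

$$1-C\big(T+t/\ell^2\big)\le M_\ell(t)\le C\ell^2/t,\qquad\frac{\langle I_e(0)I_e(t)\rangle}{\langle I_e^2\rangle}\ge\frac c{1+t}.$$

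*The constants $c,C,\ell_0$ do not depend on $T$.*

The half-life of the remanence thus lies between $c\ell^2$ and $C\ell^2$, uniformly as $T\to0$. The integrated relaxation time of the local current is infinite throughout this temperature range.

*Proof.* By (7), $\langle U^2\rangle\ge cT$ for $\ell\ge\ell_0$.

*Upper bound.* We have $E_e\partial_{\theta_e}H=0$ and $\langle(\partial_{\theta_e}H)^2\rangle=T\langle\partial^2_{\theta_e}H\rangle\le CT$. Hence

$$|\langle UG\rangle|=\Big|\sum_ef_e\big\langle\partial_{\theta_e}H\,(G-E_eG)\big\rangle\Big|\le C\ell\sqrt{T\,\mathcal E(G)} .$$

For $G=e^{tL}U$, the spectral theorem gives $\mathcal E(G)\le\langle UG\rangle/t$. So $\langle UG\rangle\le CT\ell^2/t$.

*Lower bound.* Let $F=\tilde j(\nabla f)/4$. By (6), $|U-F|_2\le CT$. We show that $F$ is slow.

Both $S$ and $S^e$ have the equilibrium law. Let $k_*$ be the largest $k$ for which $\mathcal A_k$ meets $B(e,2r_{k+1})$ in either configuration, with $k_*=-1$ if there is none. For $k\ge0$, the probability that $k_*=k$ is at most $Cr_{k+1}^2p_k$.

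For $k>k_*$, resampling does not change $P^{(k)}$. Indeed, that current vanishes within $r_{k+1}$ of $e$ in both configurations, and farther away it does not depend on the spin at $e$.

The change in $\tilde j$ is therefore supported in $B(e,r)$, where $r=r_{k_*+1}$. It is bounded by $Cr^3$ and has no circulation. It thus equals $\nabla u$, with $u=0$ outside $B(e,2r)$ and $|u|\le Cr^4$. When $k_*=-1$ only $j$ changes, so $\langle\mathbf 1_{k_*=-1}\sup u^2\rangle\le CT$.

Let $\nabla^2f$ be the honeycomb Laplacian of $f$. It is $O(\ell^{-2})$ and is supported on $O(\ell^2)$ triangles. Summation by parts gives

$$[F(S^e)-F(S)]^2\le Cr^2\sup u^2\sum_{x\in B(e,2r)}(\nabla^2f)_x^2 .$$

Averaging, summing over $e$ and using Lemma 5,

$$\mathcal E(F)\le C\ell^{-2}\Big(T+\sum_kr_{k+1}^{14}p_k\Big)\le CT/\ell^2 .$$

The function $F$ lies in the form domain, because its defining series converges in the form norm. Indeed, for fixed $\ell$ the $k$th term depends on $O(r_{k+1}^2)$ spins and has mean square $O(r_k^{10}p_k)$.

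It follows that

$$\langle U(1-e^{tL})U\rangle\le2t\,\mathcal E(F)+2|U-F|_2^2\le CT\big(t/\ell^2+T\big),$$

which is the lower bound.

*Local current.* Choose $\ell^2$ to be a large fixed multiple of $1+t$, so that $M_\ell(t)\ge1/2$. The triangle inequality and lattice symmetry give

$$c\sqrt T\le|e^{tL/2}U|_2\le C\ell\,|e^{tL/2}I_e|_2=C\ell\,\langle I_e(0)I_e(t)\rangle^{1/2}.$$

Since $\langle I_e^2\rangle\le CT$, the last claim follows. ∎

### B. Incomplete equilibration after a quench

In equilibrium at low temperature, long-wavelength transverse currents are strongly suppressed. The proof of Theorem 1 shows that

$$\liminf_{\ell\to\infty}\big(\langle U^2\rangle-\langle U_\perp^2\rangle\big)\ge T\big(\tfrac{\sqrt3}4-CT\big).$$

No finite waiting time produces this difference.

**Corollary.** *Start from independent uniform spins and run the dynamics with any temperature protocol. At every finite age $t_w$, $\langle U^2\rangle_{t_w}-\langle U^2_\perp\rangle_{t_w}\to0$ as $\ell\to\infty$.*

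*Proof.* Influence travels along time-ordered chains of updates at neighbouring sites. The expected number of chains of length $n$ ending at a given site is at most $(Ct_w)^n/n!$. Covariances at age $t_w$ are therefore summable. The law also has the lattice symmetries, so the argument for (8) applies. ∎

However long one waits, sufficiently long wavelengths thus differ from the low-temperature state by an amount that does not decrease with $t_w$.

## IV. Discussion

Theorem 1 shows that a finite-temperature transition needs neither disorder nor interlayer coupling in the easy-plane kagomé antiferromagnet. It also separates this transition from the disputed question of chiral order [4,6]. The colourings enter the proof only through the local expansion of Sec. II D and the existence of one ground state. The vortices bind whether or not the chiralities order.

Theorem 2 bears on the most surprising observation of Ref. [1], that time spent at 3 K still contributes to the age at 12 K. Fixed energy barriers cannot account for this. The low-temperature phase has arbitrarily slow modes whose time scale is set by their wavelength and contains no Arrhenius factor. This provides a mechanism for weak temperature dependence, provided that the microscopic attempt rate is not itself activated.

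Several things are not proved here:

- We have not derived the measured waiting-time scaling or the outcome of a temperature cycle.
- Our slow observable is a torque. Its coupling to the uniform remanent magnetization is not determined, and rearrangements of the colours may well be activated.
- We have not located the transition or shown that it is unique and of Kosterlitz–Thouless type.
- Theorem 1(b) controls the unwrapped phase, but does not give a pointwise power law for $\langle e^{3i(\theta_e-\theta_{e'})}\rangle$.
- The results concern the free-boundary states of Sec. I. Couplings that destroy reflection positivity are not covered.

In conclusion, the clean kagomé antiferromagnet with any easy-plane anisotropy has a low-temperature phase with bound fractional vortices and nonzero stiffness. Its long-wavelength relaxation is arbitrarily slow, yet it does not freeze out on cooling.
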